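\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Ch}{\mathrm{CH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kh}{\mathcal{H}}
\newcommand{\kz}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{Chow groups of K3 surfaces and rigid objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huybrechts's theorem that the Mukai vector of a
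spherical object on a K3 surface lies in the Beauville--Voisin ring, and
hence that this ring is invariant under derived equivalences. The proof
applies to all rigid objects and to any Picard number. It rests on one
consequence of Serre duality, which serves first to replace a rigid complex
by a rigid bundle, and then to move the degeneracy loci considered by Voisin
onto rational curves. Neither stability of sheaves nor deformations of the
surface are used.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective K3 surface. Of its three Chow groups,
$\Ch^0(X)=\ZZ$ and $\Ch^1(X)=\Pic(X)$ are finitely generated, whereas
$\Ch^2(X)$ is infinite-dimensional \cite{Mum}, although torsion free
\cite{Roi}. Rational curves single out a small part of it. By a theorem of
Bogomolov and Mumford \cite{MM}, there is an ample curve in $X$ whose
irreducible components are all rational, and the points of such a curve have
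a distinguished class \cite{BV}.

\medskip

\noindent{\bf Theorem (Beauville--Voisin).} {\it All points on rational
curves in $X$ have the same class $c_X\in\Ch^2(X)$. The product of any two
divisor classes is contained in $\ZZ c_X$, and $\cc_2(X)=24c_X$.}

\medskip

Thus $R(X):=\Ch^0(X)\oplus\Ch^1(X)\oplus\ZZ c_X$ is a ring, and the Mukai
vector
\[
v^{\Ch}(E):=\mathrm{ch}(E)\sqrt{\mathrm{td}(X)}
=\bigl(\rk(E),\,\cc_1(E),\,\tfrac12\cc_1(E)^2-\cc_2(E)+\rk(E)c_X\bigr)
\]
of an object $E\in\Db(X)$ belongs to $R(X)$ exactly when
$\cc_2(E)\in\ZZ c_X$. (Recall that the intersection form is even.)

An object $E$ is \emph{rigid} if $\Ext^1(E,E)=0$. Examples are the
\emph{spherical} objects, for which $\Ext^*(E,E)\simeq H^*(\mathrm{S}^2,\CC)$,
and the sums $L^{\oplus n}$ of copies of a line bundle. The following two
statements are the main results of \cite{Huy}, where they are established
for spherical $E$ and Picard number $\rho(X)\geq2$.

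\medskip

\noindent{\bf Theorem 1.} {\it Every rigid object $E\in\Db(X)$ on a complex
projective K3 surface satisfies $v^{\Ch}(E)\in R(X)$.}

\medskip

\noindent{\bf Theorem 2.} {\it If $X$ and $X'$ are complex projective K3
surfaces, then $\Phi^{\Ch}(R(X))=R(X')$ for every exact $\CC$-linear
equivalence $\Phi\colon\Db(X)\to\Db(X')$.}

\medskip

Both are known in this generality \cite{Voi,SYZ}, and our concern is with
the proof. Earlier proofs consist of two separate arguments, one for bundles
and one for the passage to complexes.

For bundles, Huybrechts uses Lazarsfeld's Brill--Noether theorem and
specializes from Picard number one; see \cite{OG} for O'Grady's variant.
The most direct argument, and the first to cover all $X$, is Voisin's
\cite{Voi}. For a sufficiently positive simple bundle of rank $r$, she shows
that a general space of $r-1$ sections is determined by its degeneracy
locus, a set of $k$ points. In the rigid case, Riemann--Roch and Mumford's
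theorem on two-forms then show that these loci fill a Lagrangian subvariety
of $X^k$. An integral of K\"ahler forms proves that it meets $C^k$ for any
ample curve $C$. Another route, through moduli spaces of stable sheaves and
Rie{\ss}'s relation for isotropic divisors on hyperk\"ahler varieties, has
recently been indicated by Li and Li \cite[Rem.~4.3]{LL}.

To reach complexes, Huybrechts combines Kuleshov's existence theorem for
spherical bundles with the fact that $\Phi^{\Ch}$ is determined by the
action of $\Phi$ on cohomology. This fact, which we neither use nor reprove,
depends on deformations to non-algebraic K3 surfaces \cite{HMS}. Shen, Yin,
and Zhao \cite{SYZ} instead break a complex into simple bundles. They treat
in turn cohomology sheaves, torsion, Harder--Narasimhan filtrations, double
duals, and extensions of stable bundles, controlling the pieces by an
inequality of Mukai.

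Here both halves of the proof are derived from one statement, whose proof is
a short diagram chase (Lemma \ref{lem:cone}).

\medskip

\noindent{\bf Lemma.} {\it Let $F$ be the cone of a morphism between rigid
objects. Then the first order deformations of $F$ obtained by varying the
morphism form a Lagrangian subspace of $\Ext^1(F,F)$.}

\medskip

For an evaluation map the subspace is zero, so the cone is rigid. Hence
taking syzygies leads from a rigid complex to a rigid bundle, and this is
the entire reduction. For $r-1$ general sections of a rigid bundle, the
lemma says that the degeneracy points move in a Lagrangian space of
directions. This replaces the injectivity statement, the dimension count,
and Mumford's theorem, and it does not require the bundle to be simple. A
single regular function on $X\setminus C$ then sends all the points to $C$.
The use of these degeneracy loci, and the idea that a Lagrangian family of
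them has to reach $C^k$, are taken from \cite{Voi}. For precursors of the
lemma see Remark \ref{rem:credit}.

Section \ref{sect:cones} contains the lemma and the reduction to bundles.
In Section \ref{sect:mukai} Theorems 1 and 2 are deduced from a statement on
bundles, which is proved in Section \ref{sect:bundles}. Section
\ref{sect:nonrigid} is a complement: the same argument yields the theorem of
Shen, Yin, and Zhao on arbitrary objects.

\medskip

\noindent{\bf Notation.} We write $\Db(X)$ for the bounded derived category
of coherent sheaves and $\kh^i(E)$ for the cohomology sheaves of $E$.
Shifts are omitted from Yoneda products. An equivalence $\Phi$ is a
Fourier--Mukai transform, and the induced group isomorphism $\Phi^{\Ch}$
satisfies $\Phi^{\Ch}(v^{\Ch}(E))=v^{\Ch}(\Phi(E))$. Congruence modulo
$\ZZ c_X$ is denoted by $\equiv$. As products of divisors are $\equiv0$, the
class of $\cc_2$ modulo $\ZZ c_X$ is additive in exact triangles, vanishes
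on sums of line bundles, and is unchanged when a bundle is twisted by a line
bundle.

\section{Cones of morphisms between rigid objects}\label{sect:cones}

Fix a trivialization of $\omega_X$. Serre duality says that for all
$A,B\in\Db(X)$ the pairing
\[
\Ext^i(A,B)\times\Ext^{2-i}(B,A)\to\CC,\qquad
(\alpha,\beta)\mapsto\tr(\alpha\beta)=(-1)^i\tr(\beta\alpha),
\]
is perfect. In particular, it is a symplectic form on $\Ext^1(F,F)$ for
every object $F$ (see \cite{Muk} and \cite[Ch.~10]{HL}).

\begin{lem}\label{lem:cone}
Let $A\xrightarrow{\phi}B\xrightarrow{p}F\xrightarrow{\partial}A[1]$ be an
exact triangle with $A$ and $B$ rigid. Then
\[
W:=\{p\psi\partial\mid\psi\in\Hom(A,B)\}\subset\Ext^1(F,F)
\]
is Lagrangian, i.e.\ $W=W^\perp$.
\end{lem}

\begin{proof}
For $\xi\in\Ext^1(F,F)$ we have
$\tr(\xi p\psi\partial)=\pm\tr(\partial\xi p\psi)$. Since $\Hom(A,B)$ is
dual to $\Ext^2(B,A)$, it follows that
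\[
\xi\in W^\perp\iff\partial\xi p=0.
\]
As $\partial p=0$, this gives $W\subset W^\perp$.

Conversely, suppose $\partial\xi p=0$. We use the long exact sequences of
the triangle three times. First, $\xi p=p\beta$ for some
$\beta\in\Ext^1(B,B)$, so $\xi p=0$ by the rigidity of $B$. Hence
$\xi=\eta\partial$ for some $\eta\in\Hom(A,F)$. Finally,
$\partial\eta\in\Ext^1(A,A)=0$, so $\eta=p\psi$ for some
$\psi\in\Hom(A,B)$. Thus $\xi=p\psi\partial\in W$.
\end{proof}

The first application disposes of complexes.

\begin{cor}\label{cor:syz}
For every rigid $E\in\Db(X)$ there is a globally generated rigid vector
bundle $G$ with $\cc_2(G)\equiv\cc_2(E)$.
\end{cor}

\begin{proof}
After an even shift, the cohomology of $E$ is concentrated in degrees
$[-m,0]$ for some even $m\geq0$. Choose a line bundle $L$ so negative that
all $\kh^i(E)\otimes L^{-1}$ are globally generated and have no higher
cohomology. Then $\Hom(L,E)=\Hom(L,\kh^0(E))$. Complete the evaluation map
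to an exact triangle
\[
E'\longrightarrow A:=\Hom(L,E)\otimes L\xrightarrow{\ \phi\ }E
\xrightarrow{\ p\ }E'[1].
\]
Every morphism $L\to E$, and hence every $\psi\colon A\to E$, factors
through $\phi$ and is therefore killed by $p$. So the Lagrangian subspace of
Lemma \ref{lem:cone} is zero, which means that $E'$ is rigid. Moreover,
$\cc_2(E')\equiv-\cc_2(E)$.

The map $A\to\kh^0(E)$ is surjective. Thus the cohomology of $E'$ lies in
degrees $[-m+1,0]$ if $m>0$, and $E'$ is the sheaf $\ker(\phi)$ if $m=0$.
Now repeat the construction. After $m$ steps we have a sheaf, and after
$m+2$ steps a second syzygy of this sheaf, which on a smooth surface is
locally free. As $m+2$ is even, a sufficiently positive twist of it can be
taken for $G$.
\end{proof}

\begin{remark}\label{rem:credit}
Lemma \ref{lem:cone} is an elementary, first order instance of the known
principle that exact triangles in a Calabi--Yau category form a Lagrangian
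correspondence, see \cite{BD}. For syzygy bundles on K3 surfaces this
principle is studied in \cite{FMR,LM}. Similar diagram chases, and the
preservation of rigidity under mutation, are familiar from cluster theory
\cite{DK,IY}.
\end{remark}

\section{Mukai vectors of rigid objects}\label{sect:mukai}

The geometric input is the next proposition, to be proved in Section
\ref{sect:bundles}.

\begin{prop}\label{prop:bundle}
Let $E$ be a globally generated rigid vector bundle on $X$ and let
$C\subset X$ be an ample curve, possibly reducible. Then
$\cc_2(E)\in\Ch^2(X)$ is represented by an effective cycle supported on $C$.
\end{prop}

Granting this, we obtain Theorems 1 and 2.

\begin{cor}\label{cor:one}
If $E\in\Db(X)$ is rigid, then $v^{\Ch}(E)\in R(X)$.
\end{cor}

\begin{proof}
Apply the proposition to the bundle $G$ of Corollary \ref{cor:syz} and to an
ample curve with rational components. This gives
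$\cc_2(E)\equiv\cc_2(G)\equiv0$.
\end{proof}

\begin{cor}\label{cor:two}
Any exact $\CC$-linear equivalence $\Phi\colon\Db(X)\to\Db(X')$ satisfies
$\Phi^{\Ch}(R(X))=R(X')$.
\end{cor}

\begin{proof}
Let $N\subset R(X)$ be the subgroup generated by the Mukai vectors of line
bundles. The image of a line bundle under $\Phi$ is rigid, so
$\Phi^{\Ch}(N)\subset R(X')$ by Corollary \ref{cor:one}. The group $N$ has
finite index in $R(X)$, because it surjects onto $\Ch^0(X)\oplus\Ch^1(X)$
and contains
\[
v^{\Ch}(L)+v^{\Ch}(L^{-1})-2v^{\Ch}(\ko_X)=(L.L)\,c_X
\]
for $L$ ample. The quotient $\Ch^*(X')/R(X')$ is isomorphic to the degree
zero part of $\Ch^2(X')$, which is torsion free by Roitman's theorem
\cite{Roi}. Hence $\Phi^{\Ch}(R(X))\subset R(X')$. The same argument applies
to $\Phi^{-1}$.
\end{proof}

\section{Rigid vector bundles: Proof of Proposition \ref{prop:bundle}}
\label{sect:bundles}

We need a piece of linear algebra. It is a form of Arnold's lemma on
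coordinate Lagrangians \cite[\S41]{Arn}, and it also underlies the
positivity argument in \cite[Sect.~2]{Voi}.

\begin{lem}\label{lem:lines}
Let $V=V_1\oplus\dots\oplus V_k$ be an orthogonal sum of symplectic planes
and let $W\subset V$ be isotropic. Then there are lines $\ell_i\subset V_i$
with $W\cap(\ell_1\oplus\dots\oplus\ell_k)=0$.
\end{lem}

\begin{proof}
Suppose that $M=\ell_1\oplus\dots\oplus\ell_{j-1}$ with $W\cap M=0$ has been
found. Any line $\ell_j\subset V_j$ not contained in $W+M$ continues the
induction. If there were none, then for all $u,u'\in V_j$ we could find
$m,m'\in M$ with $u+m,u'+m'\in W$. But then $(u,u')=(u+m,u'+m')=0$, although
$V_j$ is symplectic.
\end{proof}

Now let $E$ and $C$ be as in the proposition. We may assume
$r:=\rk(E)\geq2$, as otherwise $\cc_2(E)=0$. Put
\[
A:=\ko_X^{\oplus(r-1)},\qquad H:=\Hom(A,E),\qquad U:=X\setminus C,
\]
and note that $U$ is affine.

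\medskip

{\bf i)} \emph{The degeneracy points.} We recall a standard construction,
cf.\ \cite[Sect.~5.1]{HL} or \cite[Sect.~3]{Voi}. Let
$\kz\subset H\times X$ be the subscheme defined by the maximal minors of the
universal map $A\to E$. Among all $r\times(r-1)$ matrices these minors
define a reduced subscheme of codimension two. As $E$ is globally generated,
$(\phi,x)\mapsto\phi(x)$ is a surjection of vector bundles over $X$. Hence
$\kz$ is reduced of dimension $\dim H$, and its part over $C$ has smaller
dimension. By generic smoothness, the proper map $\kz\to H$ is therefore
finite \'etale over a dense open subset $S\subset H$, with fibres
$Z_\phi\subset U$. Let $k$ be its degree.

Since the minors vanish in codimension two, the Hilbert--Burch theorem
\cite[Thm.~20.15]{Eis} shows that the universal map is injective with
cokernel $I_{\kz}\otimes\det(E)$. By flatness, this remains true after any
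base change to an $S$-scheme. In particular, each $\phi\in S$ gives an exact
sequence
\begin{equation}\label{eq:HB}
0\longrightarrow A\xrightarrow{\ \phi\ }E\xrightarrow{\ p\ }
F:=I_{Z_\phi}\otimes\det(E)\longrightarrow0,
\end{equation}
so that $\cc_2(E)=[Z_\phi]$. We may thus assume $k>0$. Let $T\to S$ be the
\'etale cover parametrizing the orderings of $Z_\phi$. It comes with
morphisms $z_1,\dots,z_k\colon T\to U$ such that
\begin{equation}\label{eq:class}
[z_1(t)]+\dots+[z_k(t)]=\cc_2(E)\quad\text{for all }t\in T.
\end{equation}

\medskip

{\bf ii)} \emph{Their first order motion.} Fix a point $t_0\in T$, lying
over $\phi\in S$, and write $x_i:=z_i(t_0)$ and $Z:=Z_\phi$. The first order
deformations of the subscheme $Z$ form the space
\[
V:=\Hom(I_Z,\ko_Z)=T_{x_1}X\oplus\dots\oplus T_{x_k}X.
\]
Since $H^1(X,\ko_X)=0$, they are the same as those of the sheaf $I_Z$ (see
\cite{Muk} or \cite[Ch.~4]{HL}). Explicitly, composition with the boundary
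map $\delta\colon\ko_Z\to I_Z[1]$ is an isomorphism
$V\simeq\Ext^1(I_Z,I_Z)=\Ext^1(F,F)$. The summands of $V$ are orthogonal for
the symplectic form. Indeed, if $u\in T_{x_i}X$ and $u'\in T_{x_j}X$ with
$i\neq j$, then $\delta u\delta u'=0$, because
$\Ext^1(\ko_{x_j},\ko_{x_i})=0$.

The differential of $(z_1,\dots,z_k)$ at $t_0$ is a map $H\to V$. By i), it
sends $\psi$ to the class of the deformation
$\operatorname{coker}(\phi+\varepsilon\psi)$ of $F$, where
$\varepsilon^2=0$. This cokernel is
\[
(E\oplus\varepsilon F)\big/\{\phi(a)+\varepsilon\,p\psi(a)\mid a\in A\},
\]
the push-out of \eqref{eq:HB} along $-p\psi\colon A\to F$. Up to sign its
class is $p\psi\partial$, where $\partial\in\Ext^1(F,A)$ is the class of
\eqref{eq:HB}. So the image of the differential is the subspace
$W\subset V$ of Lemma \ref{lem:cone}. As $A$ and $E$ are rigid, $W$ is
isotropic of dimension $k$.

\medskip

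{\bf iii)} \emph{Sending them to infinity.} By Lemma \ref{lem:lines} there
are lines $\ell_i\subset T_{x_i}X$ with
$V=W\oplus\ell_1\oplus\dots\oplus\ell_k$. Since $U$ is affine, there is a
regular function $f$ on $U$ with $f(x_i)=0$ and $\ker(df_{x_i})=\ell_i$ for
all $i$. Then
\[
g:=(f\circ z_1,\dots,f\circ z_k)\colon T\to\CC^k
\]
sends $t_0$ to the origin and has surjective differential there. So the
preimage of the line $\CC\cdot(1,\dots,1)$ is smooth over this line at
$t_0$, and thus contains an irreducible curve $\Gamma_0$ dominating it.

Let $\Gamma$ be the smooth projective model of $\Gamma_0$. The $z_i$ induce
morphisms $z_i\colon\Gamma\to X$, and by construction
\[
f\circ z_1=\dots=f\circ z_k
\]
is one and the same non-constant rational function on $\Gamma$. Let
$b\in\Gamma$ be one of its poles. As $f$ is regular on $U$, all the points
$z_i(b)$ lie on $C$.

Finally, $b$ is linearly equivalent on $\Gamma$ to a divisor $\sum n_jb_j$
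of degree one with all $b_j$ lying over $\Gamma_0$. Pushing forward by the
$z_i$ and using \eqref{eq:class}, we find
\[
\sum_i[z_i(b)]=\sum_jn_j\sum_i[z_i(b_j)]=\cc_2(E).
\]
This proves Proposition \ref{prop:bundle}, and with it Theorems 1 and 2.\qed

\section{Non-rigid objects}\label{sect:nonrigid}

For any $E\in\Db(X)$ put $d(E):=\frac12\dim\Ext^1(E,E)$. The following
extension of Theorem 1 was conjectured for stable sheaves by O'Grady
\cite{OG}. It was proved for simple bundles in \cite{Voi} and in general in
\cite[Thm.~0.1]{SYZ}. To recover it, one only has to keep track of
dimensions in the arguments above.

\begin{thm}[Shen--Yin--Zhao]
For every $E\in\Db(X)$ there is an effective $0$-cycle $z$ of degree at most
$d(E)$ with $\cc_2(E)\equiv[z]$.
\end{thm}

\begin{proof}
Suppose that in Lemma \ref{lem:cone} only $A$ is rigid. Its proof still
shows that $W\subset W^\perp$, and that $\xi\mapsto\xi p$ maps $W^\perp$ to
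$p\circ\Ext^1(B,B)$ with kernel $W$. Hence $\dim(W^\perp/W)\leq2d(B)$, that
is,
\begin{equation}\label{eq:ineq}
d(F)\leq\dim W+d(B).
\end{equation}

In the proof of Corollary \ref{cor:syz} we have $W=0$, so $d$ does not
increase at any step. We may therefore assume that $E$ is a globally
generated bundle, of rank at least two.

In Section \ref{sect:bundles} we have $d(F)=k$. So by \eqref{eq:ineq} the
image $W$ of the differential in ii) is isotropic of dimension
$w\geq k-d(E)$. If $w=0$, take $z=Z$. Otherwise choose the $\ell_i$ by Lemma
\ref{lem:lines} and $f$ as before. The differential of $g$ at $t_0$ now has
rank $w$. After renumbering, the first $w$ components of $g$ define a map
$T\to\CC^w$ with surjective differential at $t_0$. Step iii), applied to
this map, gives $\cc_2(E)=\sum_{i=1}^k[z_i(b)]$ with
$z_1(b),\dots,z_w(b)\in C$. Take $C$ with rational components and
$z=\sum_{i>w}z_i(b)$.
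\end{proof}

\end{document}
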